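# A short proof that the number of $p$-groups with central Frattini subgroup is PORC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Evseev proved that, for fixed $n$, the number of groups of order $p^n$ with central Frattini subgroup is polynomial on residue classes of $p$. We give a short, self-contained proof. For odd $p$, such a group $G$ is described exactly by a flag in $V=G/\Phi(G)$, a flag in $\Lambda^2V$, and surjections between their factors. The theorem then follows from one application of the orbit-counting lemma to $\mathrm{GL}(V)$.

## 1. Introduction

A function on the primes is *PORC* if, for some modulus, it agrees on each residue class with a polynomial with rational coefficients.

**Theorem** (Evseev [4]). *For each $n\ge1$, the number of isomorphism classes of groups $G$ of order $p^n$ with $\Phi(G)\le Z(G)$ is a PORC function of the prime $p$.*

**Previous work.** Higman [6] proved the corresponding result for groups whose Frattini subgroup is central and elementary abelian. He deduced it from a general theorem on orbits of products of general linear groups. Vaughan-Lee [8, 9, 10] later simplified the proof of that general theorem.

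The only earlier proof of the full Theorem that I know is Evseev's. It passes to Lie rings and counts central extensions of an elementary abelian group by an abelian $p$-group $B$. This requires:

1. a natural description of $\mathrm{Ext}(-,B)$;
2. an extension of Higman's general theorem to certain families of subgroups of general linear groups;
3. proofs, using Hall polynomials, that parabolic subgroups and the image of $\mathrm{Aut}(B)$ in $\mathrm{GL}(B/pB)\times\mathrm{GL}(B[p])$ give such families;
4. an induction over flags of central ideals, needed because the group does not determine $B$.

Vaughan-Lee's simplifications bear on step 2 and leave the other steps in place.

**What is new.** Proposition 1 identifies the $d$-generator groups in the Theorem, each exactly once, with the orbits of the full group $\mathrm{GL}_d(p)$ on a set of linear data. This makes the passage to Lie rings and all four steps unnecessary.

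We count the orbits directly, following Higman's strategy of sorting conjugacy classes by their Jordan data. Two devices keep this count short: a labelling of conjugacy classes with constant multiplicity $r!$, and a determinant formula for the number of solutions of monomial equations. Neither Higman's theorem nor the existence of Hall polynomials is assumed. We use only elementary facts about $p$-groups, the structure of finitely generated modules over a principal ideal domain, and the orbit-counting lemma.

**Credit.** Encoding the $p$th power map as a linear map is standard when $G^p\le G'$ (see, for example, [2]). Blackburn [1] used flags in the case $|G'|=p$. The "shapes" below are a version of the types of Green [5], as used in [4, 6]. Lemma 2 is classical. Part (b) is Hall's theorem, and we prove it by the triangularity argument found in Macdonald [7, Chapter II and Zelevinsky's appendix to it]. Lemma 4 is a form of a result of Higman [6], and our proof imitates the usual formula for the order of a finite torus.

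We need two standard remarks.

**(P1)** *Changing finitely many values of a PORC function leaves it PORC.* Multiply the modulus by the exceptional primes. Each of them is then the only prime in its residue class.

**(P2)** *An integer-valued function is PORC if, on each residue class for some modulus, it agrees for large $p$ with a rational function over $\mathbb Q$.* Write the rational function as $P+R$, where $P\in\mathbb Q[t]$ and $R(t)\to0$ as $t\to\infty$. On the class, the values $R(p)$ have bounded denominators, so they vanish for large $p$. Now apply (P1).

## 2. Groups as linear data

Fix $1\le d\le n$. Put $V=\mathbb F_p^d$, $E=\Lambda^2V$ and $\Gamma=\mathrm{GL}(V)$. A *datum* consists of two chains of subspaces
$$0=V_0\le V_1\le\dots\le V_n=V,\qquad E=E_0\ge E_1\ge\dots\ge E_{n+1},$$
together with surjective linear maps
$$\theta_k:V_k/V_{k-1}\longrightarrow E_k/E_{k+1}\qquad(1\le k\le n).$$
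The subspace $E_{n+1}$ need not be zero. The *weight* of the datum is
$$\dim(E/E_{n+1})+\sum_{k=1}^n k\dim(V_k/V_{k-1}).$$
The group $\Gamma$ acts naturally on the set $\mathcal D$ of data of weight $n$.

**Proposition 1.** *Let $p$ be odd. The isomorphism classes of groups of order $p^n$ whose Frattini subgroup is central and of index $p^d$ are in bijection with the orbits of $\Gamma$ on $\mathcal D$.*

*Proof.* Let $G$ be such a group. Since $\Phi(G)=G^pG'$ is central, commutators are bimultiplicative and $[x,y]^p=[x^p,y]=1$. So $G'$ is elementary abelian and, as $p$ is odd,
$$(xy)^p=x^py^p[y,x]^{p(p-1)/2}=x^py^p.$$
Thus $x\mapsto x^{p^k}$ is an endomorphism, with image $G^{p^k}$. For $k\ge1$ it maps $\Phi(G)$ onto $G^{p^{k+1}}$.

A *marking* of $G$ is an epimorphism $\rho:G\to V$ with kernel $\Phi(G)$. We show that isomorphism classes of marked groups correspond bijectively to elements of $\mathcal D$.

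*The datum of a marked group.* The rule $\kappa(\rho x\wedge\rho y)=[x,y]$ defines a linear surjection $\kappa:E\to G'$. Put
$$G_k=\{x\in G:x^{p^k}\in G'\},\qquad V_k=\rho(G_k),\qquad E_k=\kappa^{-1}(G'\cap G^{p^k}).$$
Then $V_0=0$, $V_n=V$, $E_0=E$ and $E_{n+1}=\ker\kappa$.

For $k\ge1$, the map $x\mapsto x^{p^k}$ sends $G_k$ onto $G'\cap G^{p^k}$. It kills $G_{k-1}$ and sends $G_k\cap\Phi(G)$ into $G'\cap G^{p^{k+1}}$. It therefore induces a surjection
$$\theta_k:\ V_k/V_{k-1}\cong\frac{G_k}{G_{k-1}(G_k\cap\Phi(G))}\longrightarrow\frac{G'\cap G^{p^k}}{G'\cap G^{p^{k+1}}}\cong E_k/E_{k+1}.$$
The abelian group $G/G'$ has exactly $\dim(V_k/V_{k-1})$ cyclic factors of order $p^k$, and $G'\cong E/E_{n+1}$. So this datum has weight $n$.

Conversely, fix $D\in\mathcal D$ and put $W=E/E_{n+1}$. Choose a basis $v_1,\dots,v_d$ of $V$ and integers $k_i\ge1$ such that $V_k=\langle v_i:k_i\le k\rangle$ for all $k$. Choose $e_i\in E_{k_i}/E_{n+1}$ representing $\theta_{k_i}(v_i)$. The weight condition and the surjectivity of the maps $\theta_k$ give
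$$|W|\prod_i p^{k_i}=p^n,\qquad E_k/E_{n+1}=\langle e_i:k_i\ge k\rangle\quad(1\le k\le n+1).\tag{1}$$
Below, exterior products are read in $W$.

*At most one marked group has datum $D$.* Suppose that $(G,\rho)$ has datum $D$, and identify $G'$ with $W$ through $\kappa$. Choose $x_i\in G_{k_i}$ with $\rho x_i=v_i$. By the definition of $\theta_{k_i}$, we have $x_i^{p^{k_i}}=e_i\,y_i^{p^{k_i+1}}$ for some $y_i\in G$. Replace $x_i$ by $x_iy_i^{-p}$. Then still $\rho x_i=v_i$, and
$$W\text{ is central},\qquad [x_i,x_j]=v_i\wedge v_j,\qquad x_i^{p^{k_i}}=e_i.$$
The abstract group generated by $W$ and symbols $x_1,\dots,x_d$ subject to these relations has order at most $|W|\prod p^{k_i}=p^n$. It maps onto $G$, so it is isomorphic to $G$. Hence $D$ determines $(G,\rho)$ up to isomorphism.

*Some marked group has datum $D$.* For $a\in\mathbb Z^d$ write $\bar a=\sum a_iv_i$. Make $\mathbb Z^d\times W$ a group by
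$$(a,u)(b,u')=\bigl(a+b,\ u+u'+\tfrac12\,\bar a\wedge\bar b\bigr).$$
The commutator of $(a,u)$ and $(b,u')$ is $(0,\bar a\wedge\bar b)$, and $(a,u)^p=(pa,0)$. Both are central.

Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis of $\mathbb Z^d$. The elements $(p^{k_i}\varepsilon_i,-e_i)$ generate a central subgroup that meets $W$ trivially. Let $G$ be the quotient by this subgroup. Then $G'=W$ and $G/G'\cong\bigoplus\mathbb Z/p^{k_i}$. So $G$ has order $p^n$, its Frattini subgroup is central, and $(a,u)\mapsto\bar a$ induces a marking $\rho$.

For $k\ge1$, the $p^k$th power of the image of $(a,u)$ lies in $W$ exactly when all the numbers $p^{k-k_i}a_i$ are integers. It then equals $\sum_i(p^{k-k_i}a_i)e_i$. Hence
$$\rho(G_k)=\langle v_i:k_i\le k\rangle,\qquad G'\cap G^{p^k}=\langle e_i:k_i\ge k\rangle,$$
and the image of $(\varepsilon_i,0)$ has $p^{k_i}$th power $e_i$. By (1), the datum of $(G,\rho)$ is $D$.

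Finally, the markings of a given group are the maps $g\rho$ with $g\in\Gamma$, and replacing $\rho$ by $g\rho$ replaces $D$ by $gD$. ∎

## 3. Counting the data fixed by a matrix

Let $f\in\mathbb F_p[X]$ be monic and irreducible. Put $F=\mathbb F_p[X]/(f)$ and $q=|F|=p^{\deg f}$. An *$f$-module* is a finite $\mathbb F_p[X]$-module $M$ killed by a power of $f$. It is isomorphic to $\bigoplus_i\mathbb F_p[X]/(f^{\lambda_i})$ for a unique partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, its *type*.

Write $M[f^j]$ for the kernel of $f^j$ on $M$, and $\lambda'$ for the conjugate partition. Then $|M[f^j]|=q^{\lambda'_1+\dots+\lambda'_j}$. Call a count *universal* if it is the value at $q$ of an integer polynomial that depends only on the specified types and dimensions, and not on $p$ or $f$.

**Lemma 2.** *Let $M$ be an $f$-module of type $\lambda$. The following counts are universal:*

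*(a) the number of surjective homomorphisms from $M$ to a given $f$-module $N$ of type $\mu$;*

*(b) the number of chains of submodules $0=M_0\le\dots\le M_s=M$ whose factors have prescribed types.*

*Proof.* (a) Taking $\mathbb F_p$-duals preserves types, so we may count injections $N\to M$ instead. An injection is a choice of elements $y_i\in M[f^{\mu_i}]$ such that the elements $f^{\mu_i-1}y_i$ of $M[f]$ are linearly independent over $F$.

Suppose that $y_1,\dots,y_{i-1}$ have been chosen. The span of the $f^{\mu_j-1}y_j$ with $j<i$ has $q^{i-1}$ elements. It lies in the image of $M[f^{\mu_i}]$ under $f^{\mu_i-1}$, because $\mu_j\ge\mu_i$. So exactly $q^{i-1}|M[f^{\mu_i-1}]|$ choices of $y_i$ are forbidden, and the count is
$$\prod_i\Bigl(|M[f^{\mu_i}]|-q^{i-1}|M[f^{\mu_i-1}]|\Bigr).$$

(b) For a sequence $\alpha=(\alpha_1,\dots,\alpha_h)$ of positive integers, let $c_\alpha(M)$ be the number of chains of submodules $0=N_0\le\dots\le N_h=M$ with $N_j/N_{j-1}\cong F^{\alpha_j}$.

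We first show that $c_\alpha(M)$ is universal, by induction on $h$. The case $h=0$ is trivial. The term $N_1$ is a subspace of $M[f]$ of dimension $\alpha_1$. Since
$$f^j(M/N_1)\cong f^jM/(N_1\cap f^jM),$$
the type of $M/N_1$ is determined by $\lambda$ and the numbers $\dim_F(N_1\cap f^jM)$.

Choose a basis of $M[f]$ whose first $\lambda'_{j+1}$ vectors span $M[f]\cap f^jM$, for each $j\ge0$. Put $N_1$ in reduced echelon form, taking the last nonzero coordinate of a vector as its pivot. The pivot positions $i_1<\dots<i_{\alpha_1}$ determine all the numbers $\dim_F(N_1\cap f^jM)$, and exactly $q^{\sum_l(i_l-l)}$ subspaces have these pivots. Summing over the pivot positions and applying induction to $M/N_1$ shows that $c_\alpha(M)$ is universal.

In any chain counted by $c_\alpha(M)$ we have $N_j\le M[f^j]$. Hence $c_{\lambda'}(M)=1$, and $c_\alpha(M)=0$ unless $\alpha_1+\dots+\alpha_j\le\lambda'_1+\dots+\lambda'_j$ for all $j$. Let $\alpha$ and $\lambda'$ run through the partitions of a fixed integer, in lexicographic order. The polynomials giving $c_\alpha(M)$ then form a unitriangular matrix, which is invertible over $\mathbb Z[t]$. So for each partition $\nu$ there are polynomials $b_{\nu\alpha}\in\mathbb Z[t]$, independent of $p$ and $f$, such that
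$$\sum_{\alpha\,\vdash\,|\nu|}b_{\nu\alpha}(q)\,c_\alpha(L)=\begin{cases}1&\text{if $L$ has type $\nu$,}\\0&\text{otherwise}\end{cases}\tag{2}$$
for every $f$-module $L$. (If $|L|\ne q^{|\nu|}$, both sides vanish.)

Apply (2) to each factor $M_i/M_{i-1}$, multiply, and sum over all chains $M_0\le\dots\le M_s$ from $0$ to $M$. The count in (b) becomes a linear combination, with universal coefficients, of sums
$$\sum_{0=M_0\le\dots\le M_s=M}\ \prod_{i=1}^s c_{\alpha^{(i)}}(M_i/M_{i-1}).$$
Such a sum equals $c_\alpha(M)$, where $\alpha$ is the concatenation of $\alpha^{(1)},\dots,\alpha^{(s)}$. It is therefore universal. ∎

An element $g\in\Gamma$ makes $V$ and $E$ into $\mathbb F_p[X]$-modules, with $X$ acting as $g$ and as $\Lambda^2g$ respectively. Let $V^{(f)}$ and $E^{(f)}$ be their $f$-primary components. The *shape* of $g$ is the multiset of triples
$$\bigl(\deg f,\ \text{type of }V^{(f)},\ \text{type of }E^{(f)}\bigr),$$
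one for each $f$ with $V^{(f)}\oplus E^{(f)}\ne0$. Conjugate elements have the same shape. Since $d$ is fixed, only finitely many shapes occur as $p$ and $g$ vary.

**Proposition 3.** *For each shape $\sigma$ there are $P_\sigma,Q_\sigma\in\mathbb Z[t]$ such that, for all $p$ and all $g\in\Gamma$ of shape $\sigma$, the element $g$ fixes exactly $P_\sigma(p)$ elements of $\mathcal D$, and $|C_\Gamma(g)|=Q_\sigma(p)$.*

*Proof.* A datum is fixed by $g$ exactly when all the $V_k$ and $E_k$ are submodules and all the $\theta_k$ are module homomorphisms. Submodules and homomorphisms split into their primary components. So a fixed datum, of any weight, is an independent choice for each $f$ of a chain in $V^{(f)}$, a chain in $E^{(f)}$, and $n$ surjections between the corresponding factors.

Sort the fixed data by the types of the primary components of all the modules $V_k/V_{k-1}$, $E_k/E_{k+1}$ and $E_{n+1}$. These types range over a finite set depending only on $\sigma$ and $n$. Together with the degrees $\deg f$, they determine the weight. For each assignment of types of weight $n$, the number of data is a product, over $f$, of two counts from Lemma 2(b) and $n$ counts from Lemma 2(a). Each is a fixed polynomial in $p^{\deg f}$. Summing gives $P_\sigma$.

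The order of $C_\Gamma(g)$ is the product over $f$ of the number of surjective endomorphisms of $V^{(f)}$. So Lemma 2(a) gives $Q_\sigma$. ∎

## 4. Counting the classes of a given shape

Let $K$ be an algebraic closure of $\mathbb F_p$. For $x\in(K^\times)^r$ and $a\in\mathbb Z^r$, write $x^a=\prod x_i^{a_i}$. A permutation $w\in S_r$ acts on the standard basis of $\mathbb Z^r$ by $w\varepsilon_i=\varepsilon_{w(i)}$. We consider the equations
$$x_{w(i)}=x_i^p\qquad(1\le i\le r).\tag{3}$$
They say that $x^{wa}=(x^a)^p$ for all $a\in\mathbb Z^r$.

**Lemma 4.** *Fix $w\in S_r$ and $R\subseteq\mathbb Z^r$. The number of solutions $x\in(K^\times)^r$ of (3) with $x^a=1$ for all $a\in R$ is PORC.*

*Proof.* Let $A$ be the quotient of $\mathbb Z^r$ by the subgroup generated by all $w^ja$ with $a\in R$ and $j\ge0$. This group does not depend on $p$, and $w$ acts on it. The solutions correspond to the homomorphisms
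$$A/(p-w)A\longrightarrow K^\times.$$
If $w$ has order $h$, then $p^h-1$ kills $A/(p-w)A$. This group is therefore finite of order prime to $p$, and the number of solutions equals its order.

Let $T$ be the torsion subgroup of $A$, and let $\chi$ be the characteristic polynomial of $w$ on the lattice $A/T$. The roots of $\chi$ are roots of unity, so $\chi(p)>0$. Thus $p-w$ is injective on $A/T$, with cokernel of order $\chi(p)$. Injectivity gives $T\cap(p-w)A=(p-w)T$, and so
$$|A/(p-w)A|=|T/(p-w)T|\cdot\chi(p).$$
The first factor on the right depends only on $p$ modulo $|T|$. ∎

**Proposition 5.** *For each shape $\sigma$, the number $N_\sigma(p)$ of conjugacy classes of $\Gamma$ of shape $\sigma$ is PORC.*

*Proof.* Over $K$, a summand $\mathbb F_p[X]/(f^m)$ gives one Jordan block of size $m$ for each root of $f$. These roots form one orbit of the Frobenius map $y\mapsto y^p$. So the shape of $g$ records, for each Frobenius orbit of eigenvalues on $V\oplus E$, the size of the orbit and the Jordan block sizes on $V$ and on $E$ at any one of its members.

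Let $J_m$ be the unipotent Jordan block of size $m$. Each $g\in\Gamma$ is conjugate over $K$ to some $\bigoplus_{i=1}^r x_iJ_{m_i}$. This identifies the conjugacy classes of $\Gamma$ with the multisets of pairs $(m_i,x_i)\in\mathbb Z_{>0}\times K^\times$ that satisfy $\sum m_i=d$ and are invariant under Frobenius.

A *labelling* of such a multiset is a listing $(m_1,x_1),\dots,(m_r,x_r)$ of it, together with a permutation $w\in S_r$ satisfying (3) and $m_{w(i)}=m_i$ for all $i$. If the distinct pairs have multiplicities $s_1,s_2,\dots$, there are $r!/\prod s_j!$ listings, and each admits $\prod s_j!$ permutations $w$. So a class with $r$ blocks has exactly $r!$ labellings.

There are finitely many possibilities for $(r,m_1,\dots,m_r,w)$, independently of $p$. It therefore suffices to fix one, and to show that the number of solutions $x$ of (3) giving a class of shape $\sigma$ is PORC.

Over $K$, the matrix $\Lambda^2g$ is conjugate to
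$$\bigoplus_{i<j}x_ix_j\,(J_{m_i}\otimes J_{m_j})\ \oplus\ \bigoplus_i x_i^2\,\Lambda^2J_{m_i}.$$
Here each $J_{m_i}\otimes J_{m_j}$ and each $\Lambda^2J_{m_i}$ is a fixed unipotent integer matrix $U$. Its Jordan block sizes are determined by the ranks of the powers of $U-1$. For large $p$, these ranks are the same modulo $p$ as over $\mathbb Q$. By (P1) we may assume that $p$ is large.

Let
$$S=\{\varepsilon_i:1\le i\le r\}\cup\{\varepsilon_i+\varepsilon_j:1\le i\le j\le r\},$$
a $w$-invariant subset of $\mathbb Z^r$. Each $a\in S$ contributes a possibly empty list of Jordan blocks with eigenvalue $x^a$, on $V$ if $a=\varepsilon_i$ and on $E$ otherwise. The sizes of these blocks do not depend on $p$ or $x$.

Define the *pattern* of $x$ to be $\{(a,b)\in S\times S:x^a=x^b\}$. The pattern determines which blocks share an eigenvalue. Since $(x^a)^p=x^{wa}$, it also determines how Frobenius permutes the eigenvalues. Hence the pattern determines the shape, independently of $p$.

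By inclusion–exclusion, the number of solutions of (3) with a given pattern $\Pi$ is
$$\sum_{\Pi\subseteq\Pi'\subseteq S\times S}(-1)^{|\Pi'\setminus\Pi|}\ \#\{x\text{ satisfying (3)}:x^{a-b}=1\text{ for all }(a,b)\in\Pi'\}.$$
This is PORC by Lemma 4. Now sum over the patterns that give the shape $\sigma$. ∎

## 5. Proof of the Theorem

Write $\mathcal D^g$ for the set of elements of $\mathcal D$ fixed by $g$. By the orbit-counting lemma and Proposition 3, the number of orbits of $\Gamma$ on $\mathcal D$ is, for large $p$,
$$\sum_{\text{classes }[g]}\frac{|\mathcal D^g|}{|C_\Gamma(g)|}=\sum_\sigma N_\sigma(p)\,\frac{P_\sigma(p)}{Q_\sigma(p)}.$$
The second sum is over the finitely many shapes that occur for some prime. By Proposition 5, it is a rational function of $p$ on each residue class for a suitable modulus. The number of orbits is an integer, so it is PORC by (P2).

By Proposition 1, summing these orbit numbers over $d=1,\dots,n$ gives the number of groups of order $p^n$ with central Frattini subgroup, for every odd $p$. The prime $2$ is covered by (P1). ∎

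**Remark.** The proof is unchanged if $\mathcal D$ is replaced by the subset on which all the $V_k$ and $E_k$ have prescribed dimensions. So the count remains PORC if we prescribe the abelian type of $G/G'$ and the numbers $\log_p|G'\cap G^{p^k}|$ for $k\ge0$. For $n\ge2$ and odd $p$, the conditions $V_2=V$ and $E_2=E_{n+1}$ say that $\Phi(G)$ is elementary abelian. This recovers Higman's result on such groups.

## References

1. S. R. Blackburn, *Groups of prime power order with derived subgroup of prime order*, J. Algebra 219 (1999), 625–657.
2. A. Caranti, *A simple construction for a class of $p$-groups with all of their automorphisms central*, arXiv:1406.7651.
3. A. Evseev, D.Phil. thesis, University of Oxford. (Appendix A gives the details of step 2, which are sketched in [4].)
4. A. Evseev, *Higman's PORC conjecture for a family of groups*, Bull. London Math. Soc. 40 (2008); arXiv:0710.0394.
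5. J. A. Green, *The characters of the finite general linear groups*, Trans. Amer. Math. Soc. 80 (1955), 402–447.
6. G. Higman, *Enumerating $p$-groups. II: Problems whose solution is PORC*, Proc. London Math. Soc. (3) 10 (1960), 566–582.
7. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
8. M. Vaughan-Lee, *On Graham Higman's famous PORC paper*, Int. J. Group Theory 1 (2012), no. 4, 65–79.
9. M. Vaughan-Lee, *Choosing elements from finite fields*, arXiv:1707.09652.
10. M. Vaughan-Lee, *Graham Higman's PORC theorem*, arXiv:1808.04145.
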